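\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent {\it Proof.}}{\hfill$\Box$\bigskip}

\def\eps{\varepsilon}
\def\cE{{\cal E}}

\begin{document}

\title{\bf Exact rates of convergence to the energy-minimizing steady states of a thin film equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equation
$u_t+[u^n(u_{\theta\theta\theta}+\alpha^2u_\theta-\sin\theta)]_\theta=0$
on the circle has one energy minimizer for each mass. It is positive,
touches down at one point, or leaves an arc dry, according as the mass
is above, at, or below a critical value. We compute how fast solutions
approach it. At the critical mass, convergence is exponential for
$n<\frac32$. For $n>\frac52$, every solution of finite entropy converges
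in $H^1$ at the exact rate $t^{-2/(2n-3)}$, with an explicit constant and
profile. For $\frac32<n\le\frac52$, a solution either obeys this law or
converges faster. Above the critical mass, the spectral gap closes like
the power $n-\frac32$ of the excess mass. Below it, for $2<n\le3$, the film
on the dry arc converges to an explicit similarity solution that does not
depend on the initial values, and this determines the leading term of the
excess energy.
\end{abstract}

\section{Introduction}

In the lubrication limit, the thickness $u$ of a viscous film obeys a
fourth order parabolic equation whose mobility $u^n$ vanishes with $u$.
If the film approaches a positive steady state, the degeneracy eventually
plays no role. If the steady state has zeros, the liquid must pass through
ever thinner regions, and relaxation can be very slow. We quantify this
effect for
\begin{equation}\label{eq:PDE}
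u_t+\bigl[u^n(u'''+\alpha^2u'-\sin\theta)\bigr]'=0\,,\qquad
\theta\in\Omega=\mathbb R/2\pi\mathbb Z\,,
\end{equation}
where $n,\alpha>0$ and primes denote derivatives in $\theta$. With $n=3$ and
$\alpha=1$, this is Pukhnachov's model~\cite{Pukh} for a film on a horizontal
cylinder at rest, whose top lies at $\theta=\pi$. We write
$p=u''+\alpha^2u+\cos\theta$ and $J=u^np'$. The energy and its dissipation are
$$
E(u)=\int_\Omega\tfrac12(u'^2-\alpha^2u^2)-u\cos\theta\,,\qquad
D(u)=\int_{\{u>0\}}u^np'^2\,.
$$

Burchard, Chugunova and Stephens~\cite[Theorem 1 and Lemma 3]{BCS1} proved
that $E$ has a unique nonnegative minimizer $u^*$ of each mass $M>0$.
If $M(1-\alpha^2)\ge2\pi$, then
$u^*=\frac M{2\pi}+\frac{\cos\theta}{1-\alpha^2}$, which touches down at
$\theta=\pi$ when the mass is {\em critical}, $M(1-\alpha^2)=2\pi$.
Otherwise $u^*$ is a symmetric decreasing droplet of class ${\cal C}^{1,1}$,
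positive exactly on $(-\tau,\tau)$, where $\max\{\alpha,1\}\tau<\pi$. There
$p$ equals a constant $\lambda$, and $(u^*)''(\tau_-)=\lambda-\cos\tau>0$.

In~\cite[Theorem 2]{BCS1} they also estimated the speed of convergence.
A positive minimizer attracts at least at the exponential rate
$(1-\alpha^2)(\min u^*)^n$. The $L^2$-distance from a droplet is at least
$ct^{-2/(2n-3)}$ if $n>\frac32$, and the distance from the critical minimizer
is at least $ct^{-3/(2n-5)}$ if $n>\frac52$. Their later paper~\cite{BCS2}
shows that $u^*$ is globally attractive for $\alpha\le1$. The lower bounds
in both papers come from the linear growth of $\int u^{3/2-n}$, which at a
touchdown zero can give no more than $t^{-1/(n-2)}$. We know of no published
upper bound in either degenerate case. For $n=3$ and $\alpha=1$, the late
stage of drainage has been described by formal asymptotics~\cite{TH,MWW}.

Since uniqueness is open, we specify a class of solutions. A {\em solution}
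is a continuous function $u\ge0$ on $\Omega\times[0,\infty)$ that is bounded in
$H^1(\Omega)$ and smooth where $u>0$ and $t>0$. We require $u_t+J'=0$ in
the sense of distributions, with $J=0$ on $\{u=0\}$, the bounds
\begin{equation}\label{eq:bounds}
\int_0^\infty D\,dt<\infty\,,\qquad \int_0^t\|u''\|_2^2\,ds\le C(1+t)\,,
\end{equation}
and, for every nonnegative $\psi\in{\cal C}^2(\Omega)$, the local energy inequality
\begin{equation}\label{eq:local-E}
\frac{d}{dt}\int\frac\psi2(u'^2-\alpha^2u^2)\le-\int\psi u^np'^2
-\int J\,\bigl(\psi\sin\theta+2\psi'u''+\psi''u'+\alpha^2\psi'u\bigr)\,.
\end{equation}
This is understood integrated from $s$ to $t$, for $s=0$ and almost every
$s>0$, and for all $t>s$. Positive classical solutions satisfy it with
equality. For $n>2$, a solution has {\em finite entropy} if
$\int u^{2-n}<\infty$ at $t=0$. Throughout,
$$
v=u-u^*\,,\qquad \cE=E(u)-E(u^*)\,.
$$

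Our main result, Theorem~\ref{thm:critical}, treats the critical mass for
every $n>0$. For $n>\frac52$ and all solutions of finite entropy,
$t^{2/(2n-3)}v$ converges in $H^1$ to an explicit nonzero function. For $n=3$
the rate is therefore $t^{-2/3}$, where the lower bound of~\cite{BCS1} is
$t^{-3}$. The same law holds for an open set of initial values whenever
$n>\frac32$, while convergence is exponential for $n<\frac32$.
Theorem~\ref{thm:positive} shows that near the critical mass the exponential
rate for positive minimizers is of order $(\min u^*)^{n-3/2}$.
Theorem~\ref{thm:dry} concerns droplets, for $2<n\le3$. It shows that
$t^{1/(n-1)}u$ converges on the dry arc to the drainage profile, known
formally for $n=3$~\cite{MWW}, and it gives the limit of $t^{1/(n-1)}\cE$.
The questions that we leave open are listed at the end.

We use the entropy of Bernis and Friedman~\cite{BF}, a variant of the
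integral inequalities of Bernis~\cite{Bernis}, and the relative entropy
method of Dafermos and DiPerna~\cite{Daf,DiP}. The picture of a slowly
closing parabolic neck is familiar from formal studies of
pinch-off~\cite{CDG}. We write $A\lesssim B$ for $A\le CB$, where $C$ is
independent of time and of the small parameters in use, and $A\asymp B$ if
also $B\lesssim A$.

\section{Energy and entropy inequalities}

Taking $\psi\equiv1$ in Eq.~(\ref{eq:local-E}) gives
$\cE(t)+\int_s^tD\le\cE(s)$. In particular, $\cE$ is nonincreasing outside
a null set of times.

Solutions exist for all smooth positive initial values. To see this, replace
$u^n$ by $(u^{-n}+\eps u^{-4})^{-1}$, as in~\cite{BF,CPT}. The regularized
solutions are positive and smooth, and their energy and entropy identities
give Eq.~(\ref{eq:bounds}) uniformly in $\eps$. A subsequence converges locally
uniformly, smoothly on $\{u>0\}$, and weakly in $L^2_{loc}H^2$. Hence a further
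subsequence converges strongly in $H^1$ at almost every time. The fluxes
converge strongly in $L^2_{loc}$, because their norm on $\{u<\delta\}$ is
$O(\delta^{n/2})$. Thus Eq.~(\ref{eq:local-E}) passes to the limit by lower
semicontinuity.

If $\alpha\le1$, every solution converges to $u^*$, by the argument
of~\cite{BCS2}. Indeed, Eq.~(\ref{eq:bounds}) provides times $t_j\to\infty$ along
which $D\to0$ and $u$ is bounded in $H^2$. A subsequence converges in
${\cal C}^1$ to a nonnegative function in $H^2$ of mass $M$ with zero
dissipation. For $\alpha\le1$, the only such function is
$u^*$~\cite[Section 3]{BCS2}. So $\cE\to0$. For any $\alpha$, this implies
$v\to0$ in $H^1$, since the minimizer is unique.

For $0\le u\in H^2(\Omega)$ and Lipschitz $\eta$, we have
\begin{equation}\label{eq:H2}
\int\eta^4\frac{u'^4}{u^2}\lesssim\int\eta^4u''^2+\eta'^4u^2\,,\qquad
|u'|^3\lesssim\|u''\|_2^2\,u\,.
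\end{equation}
The first bound follows from $\int(\eta^4u'^3/(u+\delta))'=0$ and H\"older's
inequality. The first bound with $\eta=1$ controls the total variation of
$u'^3/(u+\delta)$, which gives the second.

For $n>1$, set $\beta=\frac1{n-1}$, let $G'(z)=-\beta z^{1-n}$, and put
$H(u)=\int G(u)$. For $n>2$ we take $G(z)=\frac{\beta}{n-2}z^{2-n}>0$.

\begin{lemma}[Local entropy identity.]\label{lem:entropy}
Let $n>2$, let $u$ be a solution of finite entropy, and let
$0\le\zeta\in W^{3,\infty}(\Omega)$. Then
\begin{equation}\label{eq:local-H}
\frac d{dt}\int\zeta G(u)+\int\zeta u''^2
=\int(\zeta\cos\theta+n\beta\zeta'\sin\theta)\,u+{\cal R}\,,
\end{equation}
where ${\cal R}=\int\bigl(\alpha^2\zeta+\frac{1-3\beta}2\zeta''\bigr)u'^2
-\beta(\zeta'''+\alpha^2\zeta')uu'$. The identity holds for all $n>1$ while
$u$ is positive.
\end{lemma}

\begin{proof}
Since $u_t\in L^2_{loc}H^{-1}$, we may test with $\zeta G'(u+\delta)$. With
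$b_\delta=u^n/(u+\delta)^n$,
$$
\frac d{dt}\int\zeta G(u+\delta)=\int\zeta b_\delta u'p'
-\beta\int\zeta'\,b_\delta\,(u+\delta)\,p'\,.
$$
Integrate the terms containing $u'''$ by parts once. No boundary terms
arise, because $b_\delta$ vanishes like $u^n$. The only singular integrand
is $\zeta\,(\partial_ub_\delta)\,u'^2u''$. It tends to zero pointwise and is
dominated by $Cu'^2|u''|/u$, which is integrable by Eq.~(\ref{eq:H2}).
As $\delta\to0$, dominated and monotone convergence and further integrations
by parts give the claim.
\end{proof}

For $g\equiv0$ the next estimate is a form of Bernis'
inequality~\cite{Bernis}. We add a term to his multiplier to
accommodate gravity.

\begin{lemma}[Bernis inequality with gravity.]\label{lem:Bernis}
Let $2<k<3$. On an interval $[\theta_0,\theta_1]$, let $0\le\eta\le1$ and $g$ be
smooth, with $\eta(\theta_1)=0$ and either $g\equiv0$ or $g\ge c>0$.
Let $0\le u\in H^2$ be smooth where positive. Assume that $\eta(\theta_0)=0$,
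or $u(\theta_0)=0$, or $u'(\theta_0)=0\le u''(\theta_0)$. Then for all $\eps>0$,
\begin{align*}
\int_{\{u>2\eps\}}\eta^6\bigl(u^{k-4}u'^6+g^2u^k\bigr)\lesssim{}&
\int_{\{u>\eps\}}\eta^6u^k(u'''-g)^2+\int u^{k+2}\\
&+\eps^k+\eps^{k-4}\int_{\{\eps<u\le2\eps\}}u'^6\,.
\end{align*}
\end{lemma}

\begin{proof}
Choose a smooth convex $F$ with $F=0$ on $[0,\eps]$, $F''(z)=z^{k-2}$ for
$z\ge\frac32\eps$, and $|F^{(j)}(z)|\lesssim z^{k-j}$ for $j\le4$.
Set $X=\eta^6$. Integration by parts gives
\begin{align*}
\int XF''(u)u'^3u'''&=-3\int XF''(u)u'^2u''^2+\frac15\int XF^{(4)}(u)u'^6+E_1\,,\\
\int XgF(u)u'''&=-XgF(u)u''\big|_{\theta_0}+\frac12\int XgF''(u)u'^3+E_2\,,
\end{align*}
where $E_1,E_2$ collect the terms with derivatives of $X$ and $Xg$. On
$\{u>\eps\}$, put $B=Xu^{k-4}u'^6$, $P=Xg^2u^k$ and $N=u^{k+2}$. Then
$$
|E_1|\lesssim\int B^{\frac56}N^{\frac16}+B^{\frac23}N^{\frac13}\,,\qquad
|E_2|\lesssim\int B^{\frac13}P^{\frac12}N^{\frac16}+B^{\frac16}P^{\frac12}N^{\frac13}\,.
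$$
For the multiplier $Y=X(F''(u)u'^3+2gF(u))$, the terms containing $gu'^3$ cancel, and
$$
\int Y(u'''-g)\le\frac15\int XF^{(4)}(u)u'^6-2\int Xg^2F(u)+E_1+2E_2\,.
$$
For $z\ge2\eps$ we have $F(z)\asymp z^k$ and $-F^{(4)}(z)\asymp z^{k-4}$. Since
$Y^2\lesssim Xu^k(B+P)$, Young's inequality completes the proof.
\end{proof}

\begin{lemma}[Decay from an averaged inequality.]\label{lem:ODE}
Let $N>2$, and let $y,z\ge0$, with $y$ bounded and $y(t)+\int_s^tz\le y(s)$
for almost every $s$ and all $t>s$. If
$\int_0^ty\le A+B\int_0^tz^{1/N}$ for all $t$, then
$$
t\,y(t)\le\int_0^ty\le2A+C_NB^{\frac N{N-1}}\,t^{\frac{N-2}{N-1}}\,.
$$
\end{lemma}

\begin{proof}
By Fubini's theorem, $\int_0^tsz(s)\,ds\le\int_0^ty$. Now integrate
$Bz^{1/N}\le\frac12sz+CB^{N/(N-1)}s^{-1/(N-1)}$.
\end{proof}

\section{Convergence at the critical mass}

Let $\alpha<1$, $\kappa=\frac1{1-\alpha^2}$ and $M=2\pi\kappa$. In the
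coordinate $x\in[-\pi,\pi]$ centered at the top of the cylinder,
$u^*=\kappa(1-\cos x)$. On functions of mean zero,
$\langle v,w\rangle=\int v'w'-\alpha^2vw$ defines a norm $\|\cdot\|$ that is
equivalent to the $H^1$-norm, and $\cE=\frac12\|v\|^2$. Set
$q=v''+\alpha^2v$, so that $q'=p'$. By direct computation,
Eq.~(\ref{eq:local-H}) with $\zeta\equiv1$ becomes
\begin{equation}\label{eq:H-crit}
\frac{dH}{dt}=\int v\cos x-\int\bigl(v''^2-\alpha^2v'^2\bigr)
\le\int v\cos x-(1-\alpha^2)\|v''\|_2^2\,.
\end{equation}

The limiting profile will be
$$
\phi=\frac{\sin\alpha\pi-\alpha\pi\cos\alpha\theta}{\sin\alpha\pi-\alpha\pi\cos\alpha\pi}
\quad(|\theta|\le\pi)\,,\qquad\mbox{and we set}\quad
\Gamma=\frac{1-\alpha\pi\cot\alpha\pi}{2\pi\alpha^2}\,.
$$
The function $\phi$ has mean zero, equals $1$ at $x=0$, and satisfies
$\langle\phi,v\rangle=\Gamma^{-1}v|_{x=0}$. In particular,
$\int\phi\cos x=\kappa/\Gamma$. We decompose
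$$
b=v|_{x=0}\ge0\,,\qquad w=v-b\phi\,,\qquad
a^2=2\Gamma\cE=b^2+\Gamma\|w\|^2\,.
$$
Thus $b$ is the thickness of the neck at the top. Since the norm is
translation invariant, $|v|\le a$. Moreover,
\begin{equation}\label{eq:Holder}
|v-b|\lesssim a|x|^{\frac12}\lesssim ab^{-\frac34}(u^*+b)\,,\qquad
|w|\lesssim\|w\|\,|x|^{\frac12}\,.
\end{equation}

Let $\Phi=\int_0^x\phi$, and let $q_\pi$ be the value of $q$ at $x=\pm\pi$. Then
$\|w\|^2=\langle w,v\rangle=-\int w(q-q_\pi)$. By Fubini's theorem,
\begin{equation}\label{eq:outer}
\int_{|x|>r}|w|\,|q-q_\pi|\lesssim\|w\|\int_{|x|>r}|x|^{\frac32}|q'|\,,
\end{equation}
provided that $u>0$ for $|x|>r$. If $v$ is smooth, then also
$b/\Gamma=\int\Phi q'$, and Schwarz' inequality gives for every positive
weight $\omega$
\begin{equation}\label{eq:linear}
b^2\le\Gamma^2\int\frac{\Phi^2}\omega\int\omega q'^2\,,\qquad
\|w\|^2\lesssim\int\frac{|x|^3}\omega\int\omega q'^2\,.
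\end{equation}
Put $L(r)=\int_{-\pi}^\pi|x|^3(r^2+x^2)^{-n}dx$. This is of order $1$,
$\log\frac1r$, or $r^{4-2n}$ for $n<2$, $n=2$, or $n>2$, respectively.
For $n>\frac32$ and $s\to0$, we have $L(\sqrt s)=o(s^{3/2-n})$ and
\begin{equation}\label{eq:I}
\int\frac{\Phi^2}{(u^*+s)^n}\sim I\,s^{\frac32-n}\,,\qquad
I=\int_{\mathbb R}\frac{y^2\,dy}{(1+\frac\kappa2y^2)^n}\,.
\end{equation}
For these $n$ we set $\nu=\frac2{2n-3}$ and
$$
a_*(t)=\left(\frac{\nu\,\Gamma I}{t}\right)^{\nu},\qquad\mbox{which solves}\quad
\frac{da_*}{dt}=-\frac{a_*^{n-\frac12}}{\Gamma I}\,.
$$

We first show that a neck that is open at a late time stays open.

\begin{lemma}[Open necks.]\label{lem:open}
Let $n>\frac32$. There is $a_0>0$ such that, if $0<a<a_0$ and
$b\ge\frac34a$ at some time, then $a\sim b\sim a_*$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Here $o(1)$ refers to $a\to0$. While $b\ge\frac12a>0$,
Eq.~(\ref{eq:Holder}) gives $u=(1+o(1))(u^*+b)$, so $u$ is positive and
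smooth. By scaling and an integration by parts,
$\frac d{ds}H(u^*+s)\sim-\kappa Is^{3/2-n}$. Also
$$
|H(u)-H(u^*+b)|\lesssim a\int|x|^{\frac12}(a+x^2)^{1-n}=o\bigl(a^{\frac52-n}\bigr)\,.
$$
Hence $H(u)=H(u^*+\tilde b)$ defines a number $\tilde b=b+o(a)$. By
Eq.~(\ref{eq:H-crit}), $\frac{dH}{dt}\le\kappa b/\Gamma+C\|w\|$, so
\begin{equation}\label{eq:b}
\frac{d\tilde b}{dt}\ge-(1+o(1))\frac{b^{n-\frac12}}{\Gamma I}-Ca^{n-\frac32}\|w\|\,.
\end{equation}
On the other hand, $\frac{da}{dt}=-\Gamma D/a$. By Eq.~(\ref{eq:linear}) with
$\omega=u^n$,
\begin{equation}\label{eq:a}
D\ge(1-o(1))\frac{b^{n+\frac12}}{\Gamma^2I}\,,\qquad
D\ge\Lambda(a)\,a^{n-\frac32}\|w\|^2\,,
\end{equation}
where $\Lambda(a)\to\infty$ as $a\to0$. Therefore
$$
\frac d{dt}\log\frac{\tilde b}a\ge a^{n-\frac32}
\left(\Lambda(a)\Bigl(1-\frac{b^2}{a^2}\Bigr)-C\right).
$$
For each $\eps>0$, the right hand side exceeds $a^{n-3/2}$ if
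$\tilde b/a\le1-\eps$ and $a$ is small enough. So if $a_0$ is small,
$\tilde b/a$ stays above $\frac23$. By Eq.~(\ref{eq:b}),
$\frac{d\tilde b}{dt}\ge-C\tilde b^{n-1/2}$, whence
$\tilde b\gtrsim(1+t)^{-\nu}$. Thus positivity is never lost, and
$\int^\infty a^{n-3/2}dt=\infty$. Since $a\to0$, it follows that
$\tilde b/a\to1$ and $\|w\|=o(a)$. Now Eqs.~(\ref{eq:b}) and~(\ref{eq:a}) read
$$
\frac d{dt}\,\tilde b^{-\frac1\nu}\le\frac{1+o(1)}{\nu\Gamma I}\,,\qquad
\frac d{dt}\,a^{-\frac1\nu}\ge\frac{1-o(1)}{\nu\Gamma I}\,,
$$
and the claim follows by integration.
\end{proof}

If the neck is not open, then energy or entropy is dissipated quickly.

\begin{lemma}[Closed necks.]\label{lem:closed}
Let $0\le u\in H^2(\Omega)$ have mass $M$, be smooth where positive, and satisfy
$b\le\frac34a$.
\begin{itemize}
\item If $n<3$ and $a$ is small, then $D\gtrsim a^2/L(a^{2/3})$;
\item if $n>2$, $K>0$, and $a$ is small depending on $K$, then
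$\|v''\|_2^2\ge Ka$ or $D\ge Ka^{n+\frac12}$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case we take a sequence of counterexamples with $a\to0$ and show
that $\|w\|=o(a)$, which contradicts $b\le\frac34a$. Set $\ell=a^{2/3}$. By
Eq.~(\ref{eq:Holder}), $u\gtrsim x^2$ for $|x|\ge C_0\ell$. So for
$r\ge C_0\ell$, the left hand side of Eq.~(\ref{eq:outer}) is at most
$C\|w\|(DL(r))^{1/2}$. Testing $q$ with a function supported in $|x|>1$
gives $|q_\pi|\lesssim a+D^{1/2}$.

For the second claim, take $r=\eps\sqrt a$. Then
$$
\|w\|\lesssim r\|q\|_2+r^{\frac32}|q_\pi|+(DL(r))^{\frac12}
\lesssim\sqrt K\,\eps a+o(a)\,,
$$
and $\eps$ is arbitrary.

For the first claim, we have $DL(\ell)=o(a^2)=o(\ell^3)$. If
$b/\ell^2\to\infty$, then $u\gtrsim\ell^2+x^2$ by Eq.~(\ref{eq:Holder}), and
Eq.~(\ref{eq:linear}) gives $\|w\|=o(a)$. We may therefore assume that
$b\lesssim\ell^2$. Rescale by $W(y)=\ell^{-2}u(\ell y)$ and
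$V(y)=\ell^{-2}v(\ell y)$. Then $V(0)$ and $\|V'\|_2$ are bounded. Since
$L(\ell)\gtrsim\ell^{4-2n}$, we have $D\ell^{1-2n}\to0$, and hence
$\int W^nW'''^2\to0$ on bounded intervals.

Fix $k\in(2,3)$ with $k\ge n$. Apply Lemma~\ref{lem:Bernis} with $g\equiv0$
and let $\eps\to0$; the last term there tends to zero by Eq.~(\ref{eq:H2}).
We find that $\int W^{k-4}W'^6$ is locally bounded. In particular,
$\int_{\{W<\delta\}}W'^2\lesssim\delta^{(4-k)/3}$ locally. So a subsequence
converges in $H^1_{loc}$ to a function $W_\infty$ that is a quadratic
polynomial on each component of its positivity set. Its slope vanishes at
the endpoints of the components, because $\int W_\infty^{k-4}W_\infty'^6$ is
locally finite. Since $W_\infty'-\kappa y\in L^2(\mathbb R)$, we have
$W_\infty'=\kappa y$ on the unbounded components, which can therefore end
only at $y=0$. Thus $V'\to0$ in $L^2_{loc}$, and the $L^2$-norm of $w'$ on
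$|x|<2C_0\ell$ is $o(a)$.

Let $\eta$ be a cutoff with $|\eta'|\lesssim1/\ell$ that equals $1$ for
$|x|\le C_0\ell$ and $0$ for $|x|\ge2C_0\ell$. Since $w$ vanishes at $x=0$,
$$
-\int\eta w(q-q_\pi)=\int(\eta w)'v'-\int\eta w(\alpha^2v-q_\pi)=o(a^2)\,.
$$
The integral with $1-\eta$ is $o(a^2)$ by Eq.~(\ref{eq:outer}).
Hence $\|w\|^2=o(a^2)$.
\end{proof}

\begin{theorem}[Convergence at the critical mass.]\label{thm:critical}
Let $u$ be a solution of Eq.~(\ref{eq:PDE}) with $M(1-\alpha^2)=2\pi$.
\begin{itemize}
\item If $n>\frac52$ and $u$ has finite entropy, then as $t\to\infty$,
\begin{equation}\label{eq:law}
\frac{u-u^*}{a_*(t)}\to\phi\ \ \mbox{in}\ H^1(\Omega)\,,\qquad
\min u\sim a_*(t)\,,\qquad \cE\sim\frac{a_*(t)^2}{2\Gamma}\,;
\end{equation}
\item if $\frac32<n\le\frac52$, then either Eq.~(\ref{eq:law}) holds or
$\|u-u^*\|_{H^1}=o(a_*(t))$. The first alternative occurs whenever
$0<a<a_0$ and $b\ge\frac34a$ initially;
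\item if $n=\frac32$, then $\|u-u^*\|_{H^1}\lesssim e^{-c\sqrt t}$, and if
$n<\frac32$, then $\|u-u^*\|_{H^1}\lesssim e^{-ct}$, for some $c>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $n>\frac32$. If Lemma~\ref{lem:open} applies at some time, then
$\|w\|=o(a)$, and Eq.~(\ref{eq:law}) follows with the help of
Eq.~(\ref{eq:Holder}). Otherwise $b\le\frac34a$ at all late times. For
$n\le\frac52$, the first part of Lemma~\ref{lem:closed} then gives
$D/a^{n+1/2}\to\infty$ as long as $a>0$, and so $a=o(t^{-\nu})$.

For $n>\frac52$ we must exclude this case. Since $u\le u^*+a$,
Eq.~(\ref{eq:H-crit}) yields
\begin{equation}\label{eq:H-two}
a^{\frac52-n}+\int_0^t\|v''\|_2^2\lesssim H(u)+\int_0^t\|v''\|_2^2
\lesssim1+\int_0^ta\,.
\end{equation}
Set $N=n-\frac12>2$. By the second part of Lemma~\ref{lem:closed}, for every
$K$ and almost all large $t$,
$$
a\le K^{-1}\|v''\|_2^2+K^{-\frac1N}(D/a)^{\frac1N}\,.
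$$
Integrate in time, and for large $K$ absorb the first term by
Eq.~(\ref{eq:H-two}). Lemma~\ref{lem:ODE} with $y=a$ and $z=\Gamma D/a$ gives
$ta\le\int_0^ta\le C_K+CK^{-1/(N-1)}t^{1-\nu}$. As $K$ is arbitrary,
$a=o(t^{-\nu})$ and $\int_0^ta=o(t^{1-\nu})$. This contradicts
Eq.~(\ref{eq:H-two}), because $\nu(n-\frac52)=1-\nu$.

Finally, let $n\le\frac32$ and let $a$ be small. If $b\le\frac34a$, then
$D\gtrsim a^2$ by Lemma~\ref{lem:closed}. Otherwise $u\asymp u^*+a$, and
Eq.~(\ref{eq:linear}) gives $D\gtrsim a^2$ for $n<\frac32$ and
$D\gtrsim a^2/\log\frac1a$ for $n=\frac32$. The energy inequality
completes the proof.
\end{proof}

For $n=3$, the law reads
$\min u\sim2(1-\alpha^2)\bigl(\frac{\pi\Gamma}{12\,t}\bigr)^{2/3}$.
The first statement of the theorem is false for $n<\frac52$, since $u^*$
itself then has finite entropy.

The same estimates apply above the critical mass. Let $M=2\pi(\kappa+\delta)$,
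so that the minimizer is $u^*_\delta=\kappa(1-\cos x)+\delta$. The spectral
gap of the linearized equation is
$$
\mu(\delta)=\inf\left\{\int(u^*_\delta)^nq'^2\ \Big\vert\
v\in H^3(\Omega),\ \int v=0,\ \|v\|=1\right\}.
$$

\begin{theorem}[Closing of the spectral gap.]\label{thm:positive}
Every solution of mass $2\pi(\kappa+\delta)$ with $\delta>0$ satisfies
$\|u-u^*_\delta\|_{H^1}\lesssim e^{-\mu(\delta)t}$. If $n>\frac32$, then
$\mu(\delta)\sim\delta^{n-\frac32}/(\Gamma I)$ as $\delta\to0$.
\end{theorem}

\begin{proof}
At late times, $D\ge2\mu(1-C\|v\|_\infty)\cE$. This gives exponential decay
at some rate, so $\|v\|_\infty$ is integrable in time, and then
$\cE\lesssim e^{-2\mu t}$. With $\omega=(u_\delta^*)^n$,
Eqs.~(\ref{eq:linear}) and~(\ref{eq:I}) give
$\|v\|^2\le(1+o(1))\Gamma I\delta^{3/2-n}\int\omega q'^2$. For the reverse
bound choose $q'=\Phi/\omega$. This produces equality in the first part of
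Eq.~(\ref{eq:linear}), and $\|v\|^2\ge b^2/\Gamma$.
\end{proof}

\section{Convergence to droplets}

Now let $M(1-\alpha^2)<2\pi$ and $2<n\le3$. Denote the dry arc by
$Z=[\tau,2\pi-\tau]$, and fix a smaller arc $Z_0=[\pi-x_0,\pi+x_0]$ with
$x_0<\min\{\frac\pi2,\pi-\tau\}$. We set
\begin{gather*}
V=(\lambda-\cos\theta)1_Z\,,\qquad d=(\cos\tau-\cos\theta)_+\,,\qquad
m=\int_Zu\,,\qquad\sigma=\|v\|_{H^1}^2\,,\\
R=\int_Zd^4\Bigl(u''^2+\frac{u'^4}{u^2}\Bigr)+u^2\,.
\end{gather*}
Note that $V\asymp1$ on $Z$, and that $d$ is comparable to the distance from
the droplet. We have $v''+\alpha^2v=p-\lambda+V$ and
$\cE=\int Vu+\frac12\int v'^2-\alpha^2v^2$.

\begin{lemma}[Coercivity.]\label{lem:coercive}
If the length of $I=(\theta_-,\theta_+)$ is close to $2\tau$, then
\begin{equation}\label{eq:coercive}
\int_Iv'^2-\alpha^2v^2\ge c\|v\|^2_{H^1(I)}
-C\Bigl(v(\theta_-)^2+v(\theta_+)^2+\Bigl(\int_Iv\Bigr)^2\Bigr)\,.
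\end{equation}
If $\sigma$ is small, then $\cE\asymp m+\sigma$, $\sup_Zu\lesssim\cE^{2/3}$, and
$\cE\ge\int Vu+c\sigma-C\cE^{4/3}$.
\end{lemma}

\begin{proof}
Subtract from $v$ the quadratic polynomial with the same boundary values and
the same integral. Apply Wirtinger's inequality to the remainder, using
$\alpha\tau<\pi$. This proves Eq.~(\ref{eq:coercive}). The other claims follow
by taking $I=(-\tau,\tau)$, since $\int_Iv=-m$ and
$\sup_Zu\lesssim(m\sigma)^{1/3}+m$.
\end{proof}

In particular, $\int_Zu^2\lesssim\cE^{5/3}$, and by Schwarz' inequality
$\int d^2u'^2\lesssim R^{1/2}\cE^{5/6}$. The next lemma shows that neither
mass nor energy can collect near the contact points without a large
dissipation.

\begin{lemma}[The contact region.]\label{lem:contact}
Let $0<\gamma\le\frac{n-2}{50}$ and $k=n-\gamma$. Let $0\le u\in H^2(\Omega)$
have mass $M$ and be smooth where positive. If $h$ is small and
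$$
\cE\le h\,,\qquad\|u''\|_2^2\le h^{-\gamma}\,,\qquad R\le h^{1-\gamma}\,,
\qquad D\le h^{n-\gamma}\,,
$$
then $\sigma\lesssim h^{1+\gamma}$, and for every measurable $Y\subset Z\setminus Z_0$,
$$
\int_Yu\lesssim h^{1+\gamma}+\bigl(h^{-6\gamma}D\bigr)^{\frac1k}|Y|^{\frac12}\,.
$$
\end{lemma}

\begin{proof}
Set $\ell=h^{1/3}$ and $\eps_1=h^{1+4\gamma}$. By Lemma~\ref{lem:coercive},
$|v|\lesssim\ell^2+\ell^{3/2}{\rm dist}(\theta,Z)^{1/2}$. Hence
$u\gtrsim(\tau-|\theta|)^2$ on $I_0=\{|\theta|\le\tau-C_0\ell\}$ for a large
constant $C_0$. There, by Schwarz' inequality,
\begin{equation}\label{eq:p-bulk}
|p-p(0)|\lesssim D^{\frac12}\ell^{\frac12-n}\le h^{\frac{n+1}6-\frac\gamma2}
\le h^{\frac12+\gamma}\,.
\end{equation}
Testing $p-\lambda=v''+\alpha^2v$ with a fixed function supported near $0$
gives $|p(0)-\lambda|\lesssim h^{1/2}$.

Let $I=(\theta_-,\theta_+)$ be the component of $\{u>\eps_1\}$ that contains
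$I_0$. For fixed $C_1$, on the part of $I\setminus I_0$ where
$|\theta|\le\tau+C_1\ell$, we have
\begin{equation}\label{eq:p-edge}
|p-p(0)|\lesssim h^{\frac12}+(D\eps_1^{-n}\ell)^{\frac12}\lesssim h^\gamma\,,
\end{equation}
and so $u''=\lambda-\cos\tau+o(1)$. Since $0\le u\lesssim\ell^2$ on $Z$, this
cannot hold on all of $[\tau,\tau+C_1\ell]$ if $C_1$ is large. The same
applies on the left, so $|\theta_\pm\mp\tau|\lesssim\ell$. At $\theta_\pm$ we have
$u=\eps_1$, and $|u'|\lesssim\ell h^\gamma$ by Eq.~(\ref{eq:H2}).
With $y_\pm=(\tau-|\theta_\pm|)_+$, it follows that
$\pm(vv')(\theta_\pm)\le-cy_\pm^3+Ch^{1+\gamma}$. Integrating by parts,
$$
\int_Iv'^2-\alpha^2v^2+\int_IVu=\bigl[vv'\bigr]_{\theta_-}^{\theta_+}
-\int_Iv\,(p-p(0))-(p(0)-\lambda)\int_Iv\,.
$$
We have $|v|\lesssim h^{1/2}$ on $I_0$, $|v|\lesssim\ell^2$ elsewhere, and
$|\int_Iv|=|\int_{\Omega\setminus I}v|\lesssim h$. So
Eqs.~(\ref{eq:coercive})--(\ref{eq:p-edge}) yield
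\begin{equation}\label{eq:drop}
\|v\|_{H^1(I)}^2+\int_{I\cap Z}u+y_+^3+y_-^3\lesssim h^{1+\gamma}\,.
\end{equation}

We turn to the interval $[\theta_+,\pi-x_0]$; the other side is treated in the
same way. Let $\theta_0\ge\theta_+$ be the first zero of $u'$. On
$[\theta_+,\theta_0]$ the function $u$ decreases from $\eps_1$, so there
$\int u\lesssim\eps_1$ and $\int u'^2\lesssim\eps_1\ell$. If $\theta_0<\pi-x_0$,
apply Lemma~\ref{lem:Bernis} on $[\theta_0,\pi-\frac{x_0}2]$ with
$g=\sin\theta$, $\eps=h^6$, and $\eta=1$ for $\theta\le\pi-x_0$.

In that lemma, $u'''-g=p'-\alpha^2u'$. The term with $p'$ contributes at most
$\eps^{-\gamma}D$. The term with $u'$ is absorbed by Young's inequality,
because $u^ku'^2=(u^{k-4}u'^6)^{1/3}(u^{k+2})^{2/3}$. Next,
$\int u^{k+2}\lesssim\ell^{2k+2}h\le h^{k+2/3}$. By Eq.~(\ref{eq:H2}),
$$
\eps^{k-4}\int_{\{\eps<u\le2\eps\}}u'^6\lesssim
\eps^{k-\frac43}\|u''\|_2^{\frac{10}3}\le h^{k+1}\,.
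$$
Altogether,
$$
\int_{\theta_0}^{\pi-x_0}u^{k-4}u'^6\,1_{\{u>2\eps\}}+u^k
\lesssim h^{-6\gamma}D+h^{k+\frac23}\lesssim h^{k-6\gamma}\,.
$$
Together with Eq.~(\ref{eq:drop}) and H\"older's inequality, this proves the
bound on $\int_Yu$.

On the same interval, $u'^2\le h^3$ where $u\le2\eps$, and by H\"older's and
Jensen's inequalities
$$
\int_{\{u>2\eps\}}u'^2\lesssim h^{\frac k3-2\gamma}
\Bigl(\int u^{\frac{4-k}2}\Bigr)^{\frac23}\lesssim h^{\frac43-2\gamma}\,.
$$
Finally, $\int_{Z_0}u'^2\lesssim R^{1/2}h^{5/6}\le h^{4/3-\gamma}$, and
$\int_{\Omega\setminus I}(u^*)'^2\lesssim y_+^3+y_-^3$. With
Eq.~(\ref{eq:drop}), these estimates bound $\sigma$.
\end{proof}

From now on, $u$ is a solution of finite entropy with $\cE\to0$. Recall that
$\beta=\frac1{n-1}\in(0,1)$.

\begin{lemma}[Decay up to a small loss.]\label{lem:rough}
For every $\delta>0$ and $t\ge1$, we have $\cE\lesssim t^{-\beta+\delta}$ and
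$\int_0^tR\lesssim t^{1-\beta+\delta}$.
\end{lemma}

\begin{proof}
Let $m_1=\int_{Z\setminus Z_0}u$. Apply Lemma~\ref{lem:entropy} first with
$\zeta=d^4$, using Eq.~(\ref{eq:H2}). Then apply it with a weight supported in
$Z$ that equals $1$ on $Z_0$, where $\cos\theta\le-c$. Since $G>0$, we obtain
\begin{equation}\label{eq:averages}
\int d^4G(u)+\int_0^tR\lesssim1+\int_0^t\cE\,,\qquad
\int_0^t\cE\lesssim1+\int_0^t(m_1+\sigma)\,.
\end{equation}
As $\cE$ is nonincreasing, Eq.~(\ref{eq:bounds}) and the layer-cake formula
give $\int_0^t\cE\|u''\|_2^2\lesssim1+\int_0^t\cE$.

Set $N=n+8\gamma$. We claim that for almost all large $t$,
$$
m_1+\sigma\lesssim D^{\frac1N}+\cE^\gamma\bigl(\cE+\cE\|u''\|_2^2+R\bigr)\,.
$$
This is immediate if $D\ge\cE^N$, $\|u''\|_2^2\ge\cE^{-\gamma}$, or
$R\ge\cE^{1-\gamma}$. Otherwise it follows from Lemma~\ref{lem:contact} with
$h=\cE$. Insert the claim into Eq.~(\ref{eq:averages}). Since $\cE^\gamma\to0$,
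the terms with this factor can be absorbed, leaving
$\int_0^t\cE\lesssim1+\int_0^tD^{1/N}$. Apply Lemma~\ref{lem:ODE}, and take
$\gamma$ small.
\end{proof}

The drainage profile is the function on $Z$, symmetric about $\pi$, given by
\begin{equation}\label{eq:f}
f(\theta)^{n-1}=\frac1n(\sin\theta)^{\frac1n-1}\int_\theta^\pi(\sin s)^{-\frac1n}\,ds\,,
\qquad\tau\le\theta<\pi\,.
\end{equation}
It is smooth and positive, and $(f^n\sin\theta)'=-\beta f$. Thus
$U=t^{-\beta}f$ solves $U_t=(U^n\sin\theta)'$.

\begin{lemma}[Relative entropy.]\label{lem:relative}
There is $\gamma_1>0$ such that $\int_Zd^4|t^\beta u-f|\lesssim t^{-\gamma_1}$.
\end{lemma}

\begin{proof}
Set $\chi=d^4$ and $\psi=4d^3$, so that $\chi'=\psi\sin\theta$, and consider
$$
{\cal F}=\int\chi f^{n-1}G(u)+\beta t\int\Bigl(\chi u+\frac\psi2(u'^2-\alpha^2u^2)\Bigr)\,.
$$
For $\zeta=\chi f^{n-1}$, the equation for $f$ shows that the coefficient of
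$u$ in Eq.~(\ref{eq:local-H}) equals
$-\beta\chi+n\beta f^{n-1}\psi\sin^2\theta$. Also
$\frac d{dt}\int\chi u=\int J\psi\sin\theta$. By Eq.~(\ref{eq:local-E}),
$$
\frac{d{\cal F}}{dt}\le n\beta\int\psi\sin^2\theta\,f^{n-1}u
-\beta t\int\psi u^np'^2+C(e_1+e_2)\,,
$$
where
$$
e_1=\int_Zd^2u'^2+u^2\,,\qquad
e_2=tD^{\frac12}\Bigl(\int_Zu^n\bigl(d^4u''^2+d^2u'^2+u^2\bigr)\Bigr)^{\frac12}.
$$

Let $\Theta(z)=z^n$ for $z\le\max_ZU$, continued by its tangent line. Then
$\Theta(u)\le u^n$, and by convexity
$t\Theta(u)\ge f^{n-1}(nu-(n-1)U)$. Completing the square,
$$
u^np'^2\ge\Theta(u)\sin^2\theta-2\Theta(u)(u'''+\alpha^2u')\sin\theta\,.
$$
We integrate the term with $u'''$ by parts:
$$
\int\chi'\Theta(u)u'''=\int\chi'''\Theta(u)u'+\tfrac32\chi''\Theta'(u)u'^2
+\tfrac12\chi'\Theta''(u)u'^3\,.
$$
Here $t\Theta\lesssim u$ and $t\Theta'\lesssim1$, while
$t\Theta''u^{3/2}\lesssim t^{-\beta/2}$. So $t$ times this integral is
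$O(e_1+e_3)$, where $e_3=t^{-\beta/2}R^{3/4}$, and the term with $\alpha^2u'$
contributes $O(e_1)$. Since $\int\chi'f^n\sin\theta=\beta\int\chi f$, we arrive at
\begin{equation}\label{eq:F}
\frac{d{\cal F}}{dt}\le\beta t^{-\beta}\int\chi f+C(e_1+e_2+e_3)\,.
\end{equation}

To estimate the errors, let $h=T^{-\beta}$. Write $A\preceq h^c$ if the average
of $A$ over $[T,2T]$ is $O(h^{c-\delta})$ for every $\delta>0$. By
Lemma~\ref{lem:rough} and the energy inequality, $R\preceq h$ and
$D\preceq h^n$. The bounds $\cE\preceq h$ and $\sup_Zu\preceq h^{2/3}$ hold
pointwise in time. Hence $e_1\preceq h^{4/3}$ and $e_3\preceq h^{5/4}$.
In $e_2$, the last two terms of the integral are $\preceq h^{n+1/3}$, and
$\int d^4u^nu''^2\preceq h^{n+(3-n)/3}$. This suffices for $n<3$.

For $n=3$ we need a better bound on the last integral. Set $\eps=h^{4/5}$, and
let $P(0)=P'(0)=0$ and $P''=\eps^{-1}1_{(\eps,2\eps)}$. Then
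$z-2\eps\le P(z)\le z$, and
$$
\int\chi P(u)u''^2=\int-\chi P(u)u'u'''+\tfrac13\chi P''(u)u'^4
+\tfrac56\chi'P'(u)u'^3+\tfrac12\chi''P(u)u'^2\,.
$$
Substitute $u'''=p'-\alpha^2u'+\sin\theta$, and integrate the term with
$\sin\theta$ by parts. This gives
$$
\int d^4uu''^2\lesssim\eps R+\Bigl(\frac D\eps\int d^2u'^2\Bigr)^{\frac12}
+\int d^3|u'|^3+\int d^2uu'^2+\int d^2u^2\,.
$$
The five terms are $\preceq h^c$ with
$c=\frac95,\frac{53}{30},\frac{11}6,2,\frac95$, respectively. For the third we
used $\int d^3|u'|^3\le R^{3/4}(\int_Zu^6)^{1/4}$. For the fifth we used
$\sup d^2u\lesssim R^{1/5}m^{3/5}$, which is the Gagliardo--Nirenberg inequality
$\|z\|_\infty\lesssim\|z'\|_4^{2/5}\|z\|_2^{3/5}$ for $z=d\sqrt u$. All five
exponents exceed $\frac74$, so $\int d^4u^3u''^2\preceq h^{3+1/12}$.

Since $T=h^{1-n}$, in either case $e_1+e_2+e_3\preceq h^{1+c}$ for some $c>0$.
Summing Eq.~(\ref{eq:F}) over dyadic intervals, and using
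$\frac\beta{1-\beta}=\frac1{n-2}$, we obtain for small $\gamma_1>0$ and almost
all large $t$
$$
\int\chi\Bigl(f^{n-1}G(W)+\beta W-\frac f{n-2}\Bigr)\lesssim t^{-2\gamma_1}\,,
\qquad W=t^\beta u\,.
$$
The expression in parentheses is strictly convex in $W$ and vanishes to second
order at $W=f$. It therefore dominates $c\min\{|W-f|^2,|W-f|\}$. The claim
follows for almost all large $t$, and by continuity for all.
\end{proof}

\begin{theorem}[Convergence to droplets.]\label{thm:dry}
Let $2<n\le3$ and $M(1-\alpha^2)<2\pi$, and let $u$ be a solution of
Eq.~(\ref{eq:PDE}) of finite entropy. If $\alpha>1$, assume that
$E(u)\to E(u^*)$. Let $f$ be given by Eq.~(\ref{eq:f}). Then there is
$\gamma_0>0$ such that, as $t\to\infty$,
\begin{itemize}
\item $\displaystyle\int_Z\bigl|t^{\frac1{n-1}}u-f\bigr|\,d\theta=O(t^{-\gamma_0})$;
\item $\displaystyle t^{\frac1{n-1}}\bigl(E(u)-E(u^*)\bigr)
=2\int_\tau^\pi(\lambda-\cos\theta)f\,d\theta+O(t^{-\gamma_0})$;
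\item $t^{\frac1{n-1}}\|u-u^*\|_{H^1}^2=O(t^{-\gamma_0})$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $\gamma\le\frac{n-2}{50}$ with $64\gamma<\gamma_1$, and then
$\delta=\beta\gamma/4$. For large $T$, set $h=T^{-\beta+\delta}$ and
$Y=\{\theta\in Z\mid d\le h^{8\gamma}\}$. Below, $\gamma_0$ denotes a small
positive number. By Lemma~\ref{lem:relative},
\begin{equation}\label{eq:far}
\int_{Z\setminus Y}|t^\beta u-f|\lesssim T^{-\gamma_0}\qquad
\mbox{for all}\ t\in[\tfrac T2,T]\,.
\end{equation}

By Lemma~\ref{lem:rough}, Eq.~(\ref{eq:bounds}), and Chebyshev's inequality,
the hypotheses of Lemma~\ref{lem:contact} hold on $[\frac T2,T]$ outside a set of
measure $O(Th^\gamma)$. So they hold at some time $s<T$ with
$T-s\lesssim Th^\gamma$, from which the energy inequality is valid. At that time,
$$
\sigma+\int_Yu\lesssim h^{1+\gamma}+h^{1-3\gamma}h^{4\gamma}\lesssim T^{-\beta-\gamma_0}\,.
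$$
With Eq.~(\ref{eq:far}), this gives
$T^\beta\cE(T)\le T^\beta\cE(s)\le\int Vf+CT^{-\gamma_0}$. On the other hand,
Lemma~\ref{lem:coercive} and Eq.~(\ref{eq:far}) at time $T$ give
$$
T^\beta\cE(T)\ge\int Vf+cT^\beta\Bigl(\sigma+\int_Yu\Bigr)-CT^{-\gamma_0}\,.
$$
The three claims follow by comparing these bounds.
\end{proof}

For the film on a cylinder, where $n=3$ and $\alpha=1$, the theorem applies to
every solution of finite entropy. It confirms the formal description of the
draining region in~\cite{MWW}, and it improves the lower bound of~\cite{BCS1} to
$\|u-u^*\|_2\ge(\|f\|_{L^2(Z)}-o(1))\,t^{-1/2}$.

Three questions remain open. First, we expect Theorem~\ref{thm:dry} to hold for
all $n>2$, but our proofs of Lemmas~\ref{lem:contact} and~\ref{lem:relative} use
$n\le3$. For larger $n$ we only obtain $\limsup t^{1/(n-1)}\cE>0$, from the first
inequality in Eq.~(\ref{eq:averages}) and Jensen's inequality. Second,
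Theorem~\ref{thm:dry} does not determine the $H^1$-distance from a droplet.
Formally, it is dominated by the first of the capillary ridges described
in~\cite{MWW}, and a scaling argument suggests $t^{-3/8}$ for $n=3$. Third, at the
critical mass and for $\frac32<n\le\frac52$, we do not know whether the faster
alternative in Theorem~\ref{thm:critical} can occur for positive initial values.

\end{document}
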